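\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{customcor}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathscr U}
\newcommand{\e}{\mathcal E}
\newcommand{\mo}{\mathcal O}
\newcommand{\V}{\mathbf V}
\newcommand{\Hg}{\mathcal H_g}
\newcommand{\Bun}{\mathcal{B}un}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vir}{\mathrm{vir}}

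\title[Chow groups of universal moduli spaces of bundles]{Rational Chow groups of the universal moduli spaces of semistable bundles of every rank in genus at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For genus $g=2,3,4$, every rank $r\geq2$ and every degree $d$, we decide whether the rational Chow groups of the universal moduli space of semistable bundles are finite dimensional. With two exceptions, this happens exactly when $r(g-1)+\bar d\leq g+11$, where $\bar d$ is the distance from $d$ to $r\Z$. In these cases the Chow ring of the stable locus is tautological, and in all others it has uncountable dimension. In every genus, we show that all cycles on the moduli space come from the $(r(g-1)+\bar d)$-th power of the universal curve.
\end{abstract}
\subjclass[2020]{14C15, 14C17, 14D20, 14H60}
\maketitle

\section{Introduction}
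\noindent The Picard groups of the universal moduli stacks of vector bundles on curves are known in all ranks \cite{Fr}. Work in higher codimension has concentrated on hyperelliptic curves. Larson \cite{La} computed the Chow ring in rank one. Saha \cite{Sa1} computed the Chow ring of the moduli space in rank two and genus two, and showed that it is generated by tautological classes. The stack of rank two bundles was then treated in genus two in \cite{Sa2}, and over the hyperelliptic locus in every genus by Ghosh and Saha \cite{GS}. The latter also show that, for coprime rank $r$ and degree with $rg\leq 2g+6$, the Chow ring over the hyperelliptic locus injects into the cohomology of a fiber. These results raise the question of how far tautological generation extends. We answer it for all ranks and degrees in genus at most four.

Write $\U(r,d,g)$ for the stack of semistable bundles of rank $r$ and degree $d$ on smooth curves of genus $g$. Write $U(r,d,g)$ for its good moduli space and $U^s(r,d,g)$ for the stable locus. Tautological classes are polynomials in the twisted kappa classes of \cite{La,Sa1}, recalled in \S\ref{taut}. Let $\bar d\in[0,r/2]$ be the distance from $d$ to the nearest multiple of $r$.

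\begin{customthm}{A}\label{A}
Let $2\leq g\leq4$ and $r\geq2$. The following are equivalent.
\begin{enumerate}
\item $A_*(U(r,d,g))$ is finite dimensional.
\item $A^*(U^s(r,d,g))$ is tautological.
\item Either $r(g-1)+\bar d\leq g+11$, or $(r,\bar d,g)$ is $(10,5,2)$ or $(6,3,3)$.
\end{enumerate}
If they fail, both vector spaces have uncountable dimension.
\end{customthm}

\begin{customcor}{A.1}
The conditions of Theorem \ref{A} hold in exactly the following cases.
\[
\begin{array}{c|c|l}
g&\text{every degree}&\text{further cases}\\\hline
2&r\leq9&r=10,\ \bar d\neq4;\quad r=11,\ \bar d\leq2;\quad r=12,\ \bar d\leq1;\quad r=13,\ \bar d=0\\
3&r\leq6&r=7,\ \bar d=0\\
4&r\leq4&r=5,\ \bar d=0
\end{array}
\]
\end{customcor}

\noindent So the answer depends on the degree, even for coprime rank and degree: $A^*(U(11,2,2))$ is tautological, while $A^*(U(11,3,2))$ has uncountable dimension. The stack has a different threshold. Put $\chi=\bar d$ if $\bar d>0$, and $\chi=r$ if $\bar d=0$.

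\begin{customthm}{B}\label{B}
Let $2\leq g\leq4$, $r\geq2$ and $(r,\bar d,g)\neq(4,0,4)$. Then $A^*(\U(r,d,g))$ is tautological if $r(g-1)+\chi\leq g+11$, and has uncountable dimension otherwise.
\end{customthm}

\noindent We do not decide the case $(4,0,4)$ for the stack. In genus two and degree zero, the last finite case for the moduli space is rank $13$, whereas the stack stops being tautological after rank $6$. Thus Theorem \ref{A} cannot be obtained by descending a statement about the stack. Its positive part rests on the following result, valid in every genus. Let $\C^n$ be the $n$-th fiber power of the universal curve over $\M_g$.

\begin{customthm}{C}\label{C}
Let $g,r\geq2$ and $n=r(g-1)+\bar d$. Then $A_*(U(r,d,g))$ is spanned by the images of $A^*(\C^n)$ under finitely many correspondences. If $A^*(\C^n)$ is tautological, so is $A^*(U^s(r,d,g))$.
\end{customthm}

\noindent For $U(2,3,2)$ we get $n=3$, which is the power of the curve used in \cite{Sa1}. Over the hyperelliptic locus $\Hg$ we can also identify the ring.

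\begin{customthm}{D}\label{D}
Let $g\geq2$ and $r(g-1)+\chi\leq4g+5$. Restriction to the fiber over a hyperelliptic curve $C$ is an isomorphism
\[A^*(\U(r,d,g)|_{\Hg})\simeq H^*(\U_C(r,d))^{\Sp_{2g}}.\]
If $\gcd(r,d)=1$, the same holds with $U$ in place of $\U$.
\end{customthm}

\noindent Since $\mathcal H_2=\M_2$, this determines the Chow ring in all tautological cases of Theorem \ref{B} in genus two.

\subsection{Outline of the paper}
We show that the Chow groups are governed by the representations of $\Sp_{2g}$ in the intersection cohomology of one fiber, and then find which representations occur.

\subsubsection{Tautological cases}
In \S\ref{cycles} we produce all cycles from powers of the curve by repeatedly choosing a section of the bundle. This is in the spirit of the rank two constructions of Bertram and Thaddeus \cite{Be,Th} and of the matrix divisors of \cite{BGL}. For a fixed curve, related decompositions in rank three are in \cite{GL}. The representations are bounded in \S\ref{weights}. In \S\ref{powers} we prove the required statements about $\C^n$, which need more points than are covered by Canning and Larson \cite{CL1,CL2}.

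\subsubsection{Non-tautological cases}
In \S\ref{forms} we transport holomorphic forms on $\overline\M_{g,g+12}$ to the moduli space of bundles, and give a criterion for them to remain nonzero on the stable locus. The numerical conditions are checked in \S\ref{final}.

\section*{Notation}
\noindent We work over $\mathbb C$. Chow groups and cohomology have rational coefficients, and we use \cite{Kr} for cycles on stacks. Products of stacks over $\M_g$ are fiber products. The universal curve $\pi:\C\to\M_g$ has canonical bundle $\omega$ with class $K$, and symmetric powers $\C^{(n)}$. We drop $(r,d,g)$ when it is clear. We regard $U$ as the relative moduli space, projective over the stack $\M_g$; passing to its coarse space does not change Chow groups.

A subscript $C$ denotes the fiber over a curve $C$, which is very general unless stated otherwise. For $\mu\in\Z^g$ put
\[|\mu|=\sum_a\mu_a,\qquad \|\mu\|^2=\sum_a\mu_a^2,\qquad q(\mu)=\sum_a\binom{\mu_a}2=\frac{\|\mu\|^2-|\mu|}2.\]

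\section{Background and known results}

\subsection{Tautological Classes}\label{taut}
Let $\Bun(r,d)\to\M_g$ be the stack of all bundles, with universal bundle $\e$, and let $\mathscr X$ be an open substack of finite type. The tautological ring $R^*(\mathscr X)$ is generated by the twisted kappa classes
\[\pi_*\big(K^a c_1(\e)^{b_1}\cdots c_r(\e)^{b_r}\big).\]
The ring $R^*(\C^n\times\mathscr X)$ is generated by these classes, the diagonals $\Delta_{ij}$, and the pullbacks of $K$ and $c_k(\e)$ from each factor. Omitting $\e$ defines $R^*(\C^n)$. These rings are stable under pushforward along projections and diagonals. A class on a symmetric power is tautological if its pullback to the ordinary power is.

The gerbe $\U^s\to U^s$ carries a line bundle of nonzero weight with class $\kappa=\pi_*(Kc_1(\e))$. Hence $A^*(\U^s)=A^*(U^s)[\kappa]$, as in \cite{La,GS}. A class on $U^s$ is tautological if its pullback to $\U^s$ is.

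\begin{theorem}[\cite{CL1,CL2,Ta}]\label{known}
\leavevmode
\begin{enumerate}
\item $A^*(\C^n)$ is tautological for $g=3,4$ and $n\leq2$.
\item $A^*(\C^n|_{\Hg})$ is tautological for $n\leq2g+6$.
\item For all $n$, restriction to a fiber identifies $R^*(\C^n|_{\Hg})$ with $H^*(C^n)^{\Sp_{2g}}$.
\end{enumerate}
\end{theorem}

\subsection{Motives and Pure Homology}\label{motives}
The Hodge group of $H^1(C)$ is $\Sp_{2g}$. So every subquotient of a sum of Tate twists of the $H^*(C^n)$ is an $\Sp_{2g}$-module, and morphisms of Hodge structures between them are equivariant. We choose the maximal torus so that the weights of $H^{1,0}(C)$ are the standard basis of $\Z^g$. A class of Hodge type $(p,p')$ and weight $\mu$ then has $p-p'=|\mu|$. Let $V_\lambda$ be the irreducible module with highest weight $\lambda$.

We use Chow motives over $\M_g$ as in \cite{PTY}. There it is shown that $V_\lambda$ lifts to a motive $\V_\lambda$, and that tautological correspondences split $h(\C^n)$ into Tate twists of the $\V_\lambda$ with $|\lambda|\leq n$. We call $\lambda$ \emph{tame} if $A^*(\V_\lambda)\subset A^*(\C^{|\lambda|})$ consists of tautological classes. A motive is \emph{of curve type} if it is a summand of a finite sum of twists of the $h(\C^n)$.

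\begin{lemma}\label{split}
A morphism $f:M\to N$ of motives of curve type which is surjective on the cohomology of the fiber over $C$ has a right inverse.
\end{lemma}
\begin{proof}
Choose a graded equivariant right inverse on cohomology. Every invariant class on a power of $C$ is a polynomial in the $K_i$ and $\Delta_{ij}$, so it lifts to a morphism $s:N\to M$. Then $1-fs$ is numerically trivial. Since $\Sym^{2g+1}h^1(\C)=0$ \cite[\S2.4]{PTY}, the motive $N$ is finite dimensional in the sense of Kimura. Therefore $1-fs$ is nilpotent \cite{Ki}, \cite[\S9.1]{AK}, and $fs$ is invertible.
\end{proof}

For a variety or separated Deligne--Mumford stack $Y$, let $\mathsf H(Y)=\bigoplus_kW_{-k}H_k^{BM}(Y)$ be its pure homology. For smooth $Y$, Poincar\'e duality identifies it with the pure cohomology $\bigoplus_kW_kH^k(Y)$. Like Chow groups, $\mathsf H$ has a right exact excision sequence, and proper surjections induce surjections. For a surjection $Y'\to Y$ of projective varieties, the sequence
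\begin{equation}\label{descent}
\mathsf H(Y'\times_YY')\xrightarrow{p_{1*}-p_{2*}}\mathsf H(Y')\to\mathsf H(Y)\to0
\end{equation}
is exact \cite[\S8]{De}. For projective $Y$, the Hodge structure $\mathsf H(Y)$ is a quotient of the intersection homology of $Y$ \cite{We}.

\subsection{Cohomology of the Fibers}

\begin{theorem}[\cite{AB}]\label{AB}
$H^*(\Bun_C(r,d))$ is the free graded commutative algebra on K\"unneth components of the $c_i(\e)$. The even generators are invariant, and the odd generators form a copy of $H^1(C)$ in degree $2i-1$ for each $1\leq i\leq r$. Restriction to any open union of Harder--Narasimhan strata is surjective.
\end{theorem}

\noindent Consequently, a nonzero class of weight $\mu$ and degree $k$ satisfies
\begin{equation}\label{degree}
\mu_a\leq r\ \text{ for all }a,\qquad k\geq\|\mu\|^2,\qquad k\equiv|\mu|\pmod 2.
\end{equation}
Let $b_i^a$ be the generator of degree $2i-1$ whose weight is the $a$-th basis vector. For dominant $\lambda$ with $\lambda_1\leq r$, the classes of weight $\lambda$ and degree $\|\lambda\|^2$ are the multiples of
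\[v_\lambda=\prod_{a=1}^gb_1^a\cdots b_{\lambda_a}^a.\]
Adding a positive root to $\lambda$ increases its norm, so $v_\lambda$ is a highest weight vector.

\begin{theorem}[Mozgovoy--Reineke \cite{MR}]\label{MR}
Fix coprime $r_0,d_0$ and let $u$ be an invariant variable of degree $2$. Lower all degrees in rank $r$ by $r^2(g-1)$. Then there is an isomorphism of $\Sp_{2g}$-modules, graded by rank and degree,
\[\bigoplus_{h\geq0}H^*(\U_C(hr_0,hd_0))\simeq\Sym\Big(\bigoplus_{h\geq1}IH^*(U_C(hr_0,hd_0))[u]\Big).\]
Here $\Sym$ is the free graded commutative algebra for the shifted degree.
\end{theorem}

\noindent In \cite{MR} this is an identity in a Grothendieck group of mixed Hodge modules. The form above follows by pushing forward to a point and dualizing, since both sides are pure.

\section{Cycles from powers of the curve}\label{cycles}

\subsection{Bundles with a section}\label{section}
In this subsection everything is pulled back to an arbitrary smooth Deligne--Mumford quotient stack $S$ over $\M_g$.

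Let $\mathscr X\subset\Bun(r,d)$ be open of finite type. For $k\geq0$, let $Z_k$ be the stack of triples $(E,D,\ell)$ with $E\in\mathscr X$, $D\in\C^{(k)}$ and $\ell\subset H^0(E(-D))$ a line. Put $\zeta=-c_1(\ell)$. Let $\mathcal D$ be the universal divisor, and represent $R\pi_*\e(-\mathcal D)$ by a complex of vector bundles $F_0\to F_1$ on $\C^{(k)}\times\mathscr X$. Then $Z_k\subset\p(F_0)$ is the zero scheme of a section of $F_1(1)$. Let $[Z_k]^\vir$ be the localized top Chern class. Let $Z_k^\circ\subset Z_k$ be the open locus where $\ell\otimes\mo(D)\to E$ is a subbundle.

\begin{lemma}\label{virtual}
\leavevmode
\begin{enumerate}
\item $Z_k^\circ$ is open in a vector bundle stack over $\C^{(k)}\times B\mathbb G_m\times\Bun(r-1,d-k)$, and $[Z_k]^\vir$ restricts to its fundamental class.
\item The pushforward of $\zeta^j\cap[Z_k]^\vir$ to $\C^{(k)}\times\mathscr X$ is tautological.
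\end{enumerate}
\end{lemma}
\begin{proof}
The vector bundle stack is that of extensions $0\to\ell\otimes\mo(D)\to E\to E'\to0$. It is smooth over $S$. By Riemann--Roch its relative dimension is
\[k-1+(r-1)^2(g-1)+\big(d-rk+(r-1)(g-1)\big).\]
This equals $r^2(g-1)+k+(d-rk-r(g-1))-1$, the expected relative dimension of $Z_k$, which proves (1). The pushforward in (2) is $c_{j+1-t}(F_1-F_0)$ with $t=\operatorname{rk}F_0-\operatorname{rk}F_1$. It is tautological by Grothendieck--Riemann--Roch.
\end{proof}

Let $\mathscr B(r,d)\subset\Bun(r,d)$ be the open substack of bundles all of whose nonzero quotient bundles have slope greater than $g-1$. It has finite type, and it contains $\U(r,d)$ when $d>r(g-1)$.

\begin{theorem}\label{AJ}
$A^*(\mathscr B(r,d))$ is spanned by the classes $p_*(\alpha\cdot\tau)$, where $p:\C^d\times\mathscr B(r,d)\to\mathscr B(r,d)$ is the projection, $\alpha\in A^*(\C^d)$, and $\tau$ is tautological.
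\end{theorem}
\begin{proof}
We use induction on $r$, for all $S$ at once. The case $r=0$ is trivial. Take $\mathscr X=\mathscr B(r,d)$. Every bundle in $\mathscr X$ has a section, so $Z_0\to\mathscr X$ is projective and surjective, and hence surjective on Chow groups.

The projective map $Z_k\to Z_0$ has as image the locus $Y_k$ where the section vanishes on a divisor of degree at least $k$. The preimage of $Y_{k+1}$ is $Z_k\setminus Z_k^\circ$, and $Y_k$ is empty for $k>d$. Suppose that on each $Z_k$ we have a collection of classes whose restrictions span $A_*(Z_k^\circ)$. By excision and descending induction on $k$, their pushforwards span $A_*(Z_0)$, and hence $A^*(\mathscr X)$.

On $Z_k^\circ$ the quotient $E'$ lies in $\mathscr B(r-1,d-k)$. Apply Lemma \ref{virtual}(1) and the induction hypothesis over the base $\C^{(k)}$. We find that $A^*(Z_k^\circ)$ is spanned by classes $\zeta^jp_*(\alpha\tau')$, where $\alpha\in A^*(\C^{(k)}\times\C^{d-k})$ and $\tau'$ is a tautological expression in the quotient bundle $\e'$. In $K$-theory,
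\[[\e']=[\e]-[\ell\otimes\mo(\mathcal D)],\]
and the right side is defined on all of $Z_k$. So each of these classes extends to $\zeta^jp_*(\alpha\tau')\cap[Z_k]^\vir$.

After the finite flat pullback along $\C^k\to\C^{(k)}$, the class $\tau'$ is a polynomial in $\zeta$ with coefficients in $R^*(\C^d\times\mathscr X)$. By Lemma \ref{virtual}(2) and the projection formula, the pushforward of the extended class to $\mathscr X$ has the required form.
\end{proof}

\subsection{Stable pairs}\label{pairs}
For large $N$, the sheaf $\mathcal F=\pi_*(\e\otimes\omega^N)$ is a vector bundle on $\U$. Let $P$ be the open substack of its total space consisting of the pairs $(E,s)$ such that $s\notin H^0(E_1\otimes\omega^N)$ for $E_1=0$ and for every proper subbundle $E_1$ of slope $d/r$. This is the moduli space of stable pairs for a small stability parameter; see \cite{Th,HL,MR}. It is smooth and projective over $\M_g$, and has a projective surjection $\rho:P\to U$. We use two further properties.

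First, the pairs excluded by a subbundle $E_1$ form a locus of codimension at least $h^0((E/E_1)\otimes\omega^N)$, which tends to infinity with $N$. So for fixed $k$ and large $N$,
\begin{equation}\label{approx}
A^k(\U)=A^k(P),\qquad H^k(\U_C)=H^k(P_C).
\end{equation}

Second, $P^s=\rho^{-1}(U^s)$ is the complement of the zero section of $\mathcal F$ over $\U^s$. Thus $P\times_U\U^s=\p(\mathcal F)$, and the universal bundle of $P$ pulls back to $\e\otimes\mo(1)$. The Segre classes of $\mathcal F$ are tautological. Hence $\rho_*$ takes tautological classes on $P^s$ to tautological classes on $U^s$.

\begin{lemma}\label{motiveP}
The motive $h(P)$ is of curve type, and there is a tautological morphism
\[\phi:\bigoplus_j\V_{\lambda^{(j)}}(i_j)\to h(P)\]
with a right inverse. If $d>r(g-1)$, we may take $|\lambda^{(j)}|\leq d$ for all $j$.
\end{lemma}
\begin{proof}
After twisting by a power of $\omega$ we may assume $d>r(g-1)$. The stack $P\times P$ is open in a vector bundle over $P\times\U$. Theorem \ref{AJ} with $S=P$ therefore writes the diagonal of $P$ as $\sum p_*(\alpha_i\tau_i)$, with $\alpha_i\in A^*(P\times\C^d)$ and $\tau_i\in R^*(\C^d\times P)$. This factors the identity of $h(P)$ through a sum of twists of $h(\C^d)$, and the second map is tautological. Now split $h(\C^d)$ into twists of the $\V_\lambda$.
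\end{proof}

\begin{cor}\label{stack}
\leavevmode
\begin{enumerate}
\item If $V_\lambda$ occurs in $H^*(\U_C(r,d))$, then $|\lambda|\leq r(g-1)+\chi$.
\item If all such $\lambda$ are tame, then $A^*(\U(r,d,g))$ is tautological.
\end{enumerate}
\end{cor}
\begin{proof}
On a single curve we may dualize and twist by any line bundle. So for (1) we may assume $d=r(g-1)+\chi$, and apply Lemma \ref{motiveP} and \eqref{approx}.

For (2), note that $H^*(P_C)$ is pure, so it is a quotient of $H^*(\U_C)$. Discard the summands of the source of $\phi$ which do not occur in $H^*(\U_C)$. What remains is still surjective on the fiber, and so has a right inverse by Lemma \ref{split}. Hence $A^*(P)$ is tautological, and we conclude by \eqref{approx}.
\end{proof}

\subsection{The good moduli space}
The cohomology of $\U_C$ contains representations which do not occur in $IH^*(U_C)$. We show that the corresponding cycles contribute nothing new to $A_*(U)$.

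\begin{lemma}\label{kernel}
There are finitely many correspondences $\Gamma_j\in A_*(\C^{n_j}\times P)$ with $(1\times\rho)_*\Gamma_j=0$ whose images in $H_*(P_C)$ span the kernel of $H_*(P_C)\to\mathsf H(U_C)$.
\end{lemma}
\begin{proof}
Put $R=P\times_UP$. By \eqref{descent}, it suffices to find correspondences from powers of $\C$ to $R$ whose images span $\mathsf H(R_C)$, and to apply $p_{1*}-p_{2*}$ to them. Stratify $R$ by the multiset of ranks of the Jordan--H\"older factors. By excision it is enough to find such correspondences for each stratum, and take their closures.

Fix an ordering $\mathbf r=(r_1,\dots,r_k)$ of the ranks. Let $Q_{\mathbf r}$ parametrize a pair in $P$ together with a filtration whose graded pieces are stable of slope $d/r$ and ranks $r_i$. It is proper over the corresponding stratum of $P$. Indeed, filtrations by subbundles of slope $d/r$ with these ranks form a relative flag Quot scheme, and over this stratum their graded pieces are automatically stable. Let $\U_i^s\to U_i^s$ be the stack and space of stable bundles of rank $r_i$ and slope $d/r$. For a permutation $\sigma$, put
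\[Y=Q_{\mathbf r}\times_{\prod U_i^s}Q_{\sigma\mathbf r}.\]
As $\mathbf r$ and $\sigma$ vary, the $Y$ map properly and jointly surjectively onto the stratum of $R$.

Each $Y$ is open in a tower of vector bundle stacks, recording the extensions and the two sections, over
\[\prod_i\U_i^s\times_{U_i^s}\U_i^s\simeq\prod_i(\U_i^s\times B\mathbb G_m).\]
By Theorem \ref{AB}, the pure cohomology of $Y_C$ is generated by the classes from the $B\mathbb G_m$ and by K\"unneth components of Chern classes of the graded pieces. A product of $n$ K\"unneth components lies in the image of a correspondence from $\C^n$ to $Y$, namely the product of the Chern classes at $n$ points. Pushing these correspondences to the stratum finishes the proof.
\end{proof}

\begin{theorem}\label{space}
$A_*(U)$ is spanned by the images of finitely many maps
\[A^*(\V_\lambda)\to A^*(P)\xrightarrow{\rho_*}A_*(U),\]
where the first arrow is tautological and $V_\lambda$ occurs in $IH^*(U_C)$. If all such $\lambda$ are tame, then $A_*(U)$ is finite dimensional and $A^*(U^s)$ is tautological.
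\end{theorem}
\begin{proof}
Let $\phi'$ be the restriction of $\phi$ to the summands which occur in $IH^*(U_C)$. The other summands map to zero in its quotient $\mathsf H(U_C)$. So $\phi'$ and the $\Gamma_j$ of Lemma \ref{kernel} are jointly surjective on $H^*(P_C)$. By Lemma \ref{split} they are jointly surjective on $A^*(P)$. The first claim follows because $\rho_*$ is surjective and kills the images of the $\Gamma_j$. The second follows from \S\ref{pairs} and the finite dimensionality of $R^*(\C^n)$.
\end{proof}

\section{Weights}\label{weights}

\subsection{A non-vanishing criterion}
A \emph{type} is a pair $(r_1,d_1)$ with $0<r_1<r$ and $e:=d_1r-dr_1\geq0$. Put $r_2=r-r_1$ and
\[c=r_1r_2(g-1)+e.\]
Let $\mathscr S$ be the stack of exact sequences of bundles $0\to E_1\to E\to E_2\to0$ on $C$, where $E$ has rank $r$ and degree $d$, and $E_1$ is semistable of rank $r_1$ and degree $d_1$. If $e>0$ we require all Harder--Narasimhan slopes of $E_2$ to be less than $d_1/r_1$. If $e=0$ we require $E_2$ to be semistable.

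The stack $\mathscr S$ is smooth of dimension $\dim\Bun_C(r,d)-c$. It is a vector bundle stack over the product of the stacks of $E_1$ and $E_2$. So $H^*(\mathscr S)=H_1\otimes H_2$, where $H_i$ is a quotient of the ring of Theorem \ref{AB} in rank $r_i$.

\begin{defi*}
A dominant weight $\lambda$ \emph{survives} the type $(r_1,d_1)$ if
\begin{equation}\label{survive}
q(\lambda)-q(\mu)-q(\nu)<c
\end{equation}
for all weights $\mu$ of $H_1$ and $\nu$ of $H_2$ such that $\mu+\nu=\lambda$ (when $e>0$), or such that $|\mu|+|\nu|\geq|\lambda|$ (when $e=0$).
\end{defi*}

\begin{lemma}\label{nonzero}
If $\lambda_1\leq r$ and $\lambda$ survives every type with $e>0$, then $v_\lambda\neq0$ in $H^*(\U_C(r,d))$.
\end{lemma}
\begin{proof}
The stacks $\mathscr S$ with $e>0$ stratify the unstable locus by the rank and degree of the maximal destabilizing subbundle. Suppose that $v_\lambda$ restricts to zero on $\U_C$. By the Gysin sequences, some $H^*(\mathscr S)$ has a class of weight $\lambda$ and degree $\|\lambda\|^2-2c$. By \eqref{degree} there are then weights with $\mu+\nu=\lambda$ and $\|\mu\|^2+\|\nu\|^2\leq\|\lambda\|^2-2c$. This contradicts \eqref{survive}.
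\end{proof}

\subsection{Weights of intersection cohomology}

\begin{theorem}\label{IH}
Let $r\geq2$ and suppose that $V_\lambda$ occurs in $IH^*(U_C(r,d))$.
\begin{enumerate}
\item $\lambda_1\leq r$ and $|\lambda|\leq r(g-1)+\bar d$.
\item If $\bar d=r/2$ and $r\geq4$, then $|\lambda|\leq\frac{2g}{2g-1}\,r(g-1)$.
\item If $\bar d=0$, then $\lambda\neq(r,\dots,r,0)$.
\end{enumerate}
On the other hand, if $\bar d=0$, then $v_\lambda\neq0$ in $H^*(\U_C(r,d))$ for every dominant $\lambda$ with $\lambda_1\leq r$.
\end{theorem}
\begin{proof}
By Theorem \ref{MR}, $IH^*(U_C)$ is a summand of $H^*(\U_C)$. This gives $\lambda_1\leq r$. With Corollary \ref{stack} it also gives (1) when $\bar d>0$.

From now on use the shifted degrees of Theorem \ref{MR}. By \eqref{degree}, a class of rank $r$ and weight $\nu$ has degree at least
\[\Phi(r,\nu)=\|\nu\|^2-r^2(g-1).\]
Write $(r,d)=h(r_0,d_0)$ with $r_0,d_0$ coprime and $h\geq2$. Let $\mu$ be a weight with $\Phi(r_0,\mu)=1$, and suppose that $H^*(U_C(r_0,d_0))$ has a nonzero class $y$ of weight $\mu$ and degree $1$. Let $x\in IH^*(U_C(r,d))$ be nonzero of weight $\lambda$. For every $k$, the monomial
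\[x\cdot y\cdot(yu)\cdots(yu^{k-1})\]
is nonzero in the free algebra. It has rank $r+kr_0$, weight $\lambda+k\mu$ and degree $\deg x+k^2$. Therefore
\[\deg x+k^2\geq\Phi(r+kr_0,\lambda+k\mu)=\Phi(r,\lambda)+2k\big(\lambda\cdot\mu-rr_0(g-1)\big)+k^2.\]
Letting $k$ grow, we obtain
\begin{equation}\label{pairing}
\lambda\cdot\mu\leq rr_0(g-1).
\end{equation}

If $r_0=1$, take $\mu=(1,\dots,1)$ and let $y$ be the holomorphic volume form of the Jacobian. Then \eqref{pairing} is the remaining case of (1). Moreover $y(yu)\cdots(yu^{r-1})$ has weight $r\mu$ and degree $\Phi(r,r\mu)$, so $v_{(r,\dots,r)}\neq0$ in $H^*(\U_C(r,d))$. Every $v_\lambda$ with $\lambda_1\leq r$ divides this class, which proves the last assertion.

If $r_0=2$, take $\mu=(2,\dots,2,1)$. We have $q(\mu)=g-1$, while $c\geq g$ for every type in rank two and odd degree. So $y$ exists by Lemma \ref{nonzero}. Now \eqref{pairing} reads $2|\lambda|-\lambda_g\leq2r(g-1)$, and $\lambda_g\leq|\lambda|/g$ gives (2).

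For (3), suppose that $\lambda=(r,\dots,r,0)$ occurs. By Poincar\'e duality it occurs at or below the middle degree, which is $1$ after the shift. Since $\Phi(r,\lambda)=0$, the inequality and parity in \eqref{degree} force degree $0$. The Jacobian has a class $z$ of weight $(1,\dots,1,0)$ and degree $0$. Then $z^r$ is a second, independent class of rank $r$, weight $\lambda$ and degree $0$. This is impossible, because all such classes in $H^*(\U_C)$ are multiples of $v_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Combine Theorem \ref{space} with Theorem \ref{IH}(1). For $|\lambda|\leq n$, the motive $\V_\lambda$ is a summand of $h(\C^n)$ through tautological correspondences.
\end{proof}

\section{Powers of the universal curve}\label{powers}

\subsection{The hyperelliptic locus}
The next proof exchanges the marked points and the branch points. This is a geometric form of quadratic reciprocity; compare Terasoma's description of intersections of diagonal quadrics \cite{Te}.

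\begin{lemma}\label{hyp}
$A^*(\C^n|_{\Hg})$ is tautological for $n\leq4g+5$.
\end{lemma}
\begin{proof}
We use induction on $n$, starting from Theorem \ref{known}(2). Let $\iota_i$ be the hyperelliptic involution of the $i$-th factor. It preserves the tautological ring, because $\Delta_{ij}+\iota_i^*\Delta_{ij}=(K_i+K_j)/(g-1)$.

A class invariant under $\iota_i$ comes from a conic bundle over $\C^{n-1}$, and so is tautological by induction. Classes supported on a diagonal or its conjugate are also tautological by induction. Let $Y$ be the open locus where the images $x_1,\dots,x_n\in\p^1$ of the points are distinct. It remains to show that a class on $Y$ which is anti-invariant under every $\iota_i$ vanishes. The product of all the $\iota_i$ acts trivially on Chow groups, so we may assume that $n=2m+2$ is even.

Put $b=2g+2$. Write the curve as $y^2=f(x)$, with $f$ a binary form of degree $b$ with distinct roots $w_1,\dots,w_b$. The quotient of $Y$ by the products of an even number of the $\iota_i$ has coarse space
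\[Y'=\Big\{z^2=\prod_if(x_i)\Big\},\]
a double cover of an open subset of $M_{0,n}\times\p^b$. We must show that $A^*(Y')$ has no anti-invariant part.

Let $\mathcal D\to M_{0,n}$ be the family of genus $m$ curves $v^2=F(w)$, where $F$ is the binary form with roots $x_i$. The symmetry of the resultant gives $\prod_if(x_i)=\prod_jF(w_j)$. So $Y'$ is also the quotient of the locus in $\mathcal D^b$ where the $w_j$ are distinct, by permutations and by products of an even number of involutions. Hence the anti-invariant part of $A^*(Y')$ is obtained by restriction from $A^*(\Sym^bh^1(\mathcal D))$.

The hypothesis $n\leq4g+5$ says that $b>m$. By the Lefschetz theorem for Chow motives of abelian schemes \cite{Ku}, multiplication by the polarization maps a twist of $\Sym^{b-2}h^1(\mathcal D)$ onto $\Sym^bh^1(\mathcal D)$, with a right inverse. The polarization is a multiple of the diagonal minus the conjugate diagonal. So every class in $A^*(\Sym^bh^1(\mathcal D))$ is supported where two of the $w_j$ coincide, and restricts to zero.
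\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By the proof of Corollary \ref{stack}, $h(P)$ is a summand of a sum of twists of $\V_\lambda$ with $|\lambda|\leq4g+5$. By Lemma \ref{hyp} and Theorem \ref{known}(3), the Chow groups of these motives over $\Hg$ map isomorphically onto the invariant cohomology of the fiber. This property passes to summands, and then to $\U$ by \eqref{approx}. In the coprime case, both sides for $\U$ are obtained from those for $U$ by adjoining the variable $\kappa$.
\end{proof}

\subsection{Genus three and four}
Let $\mathscr J^k=\U(1,k,g)$, and let $W_k\subset\mathscr J^k$ be the locus of line bundles with a section. We follow \cite{CL1} where the marked points impose independent conditions on the equation of the curve. The remaining locus becomes small once it is mapped to $\mathscr J^k$.

\begin{lemma}\label{jac}
Let $g=3$ or $4$, $k\leq g$ and $m\leq11$. Every class on $\mathscr J^k\times\C^m$ supported on $W_k\times\C^m$ is tautological.
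\end{lemma}
\begin{proof}
We use induction on $k+m$, noting that $W_k$ is empty for $k<0$. The map
\[a:\C^{(k)}\times B\mathbb G_m\times\C^m\to\mathscr J^k\times\C^m,\qquad(D,\ell,p_1,\dots,p_m)\mapsto(\ell\otimes\mo(D),p_1,\dots,p_m)\]
is projective with image $W_k\times\C^m$. By Lemma \ref{virtual} in rank one, $a_*$ takes tautological classes times powers of $\zeta$ to tautological classes. Twisting by $\omega^j(\sum n_ip_i)$ gives isomorphisms $\mathscr J^k\times\C^m\simeq\mathscr J^{k'}\times\C^m$ which preserve tautological rings. We call them translations.

Put $\mathcal N=\omega^4$ if $g=3$ and $\mathcal N=\omega^3$ if $g=4$. In both cases $\omega\otimes\mathcal N^{-1}$ has degree $-12$. Classes supported on any of the following closed loci have tautological image under $a_*$.
\begin{itemize}
\item The curve is hyperelliptic. Here Lemma \ref{hyp} applies since $k+m\leq4g+5$, and $[\Hg]$ is tautological by Theorem \ref{known}(1).
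\item $p_i=p_j$ for some $i\neq j$. This follows from the case $(k,m-1)$.
\item $p_i\in D$ for some $i$. The image lies in a translate of $W_{k-1}\times\C^m$.
\item $H^1(\mathcal N(-D-\sum p_i))\neq0$. By Serre duality the image lies in a translate of $W_{k+m-12}\times\C^m$, and $k+m-12<k$.
\end{itemize}
Let $G\subset\C^{(k)}\times\C^m$ be the complement of these loci. It remains to show that $A^*(G)$ is tautological.

A non-hyperelliptic curve lies on a surface $\Sigma$ with normal bundle $\mathcal N$. For $g=3$ we have $\Sigma=\p^2$. For $g=4$, $\Sigma$ is $\p^1\times\p^1$ on an open stratum, and the resolution $\mathbb F_2$ of the quadric cone on the complementary closed stratum. Let $H=\operatorname{Aut}(\Sigma)^\circ$, let $L$ be the set of smooth curves in the linear system, and put $T=[L/H]$. Then $T$ is the stratum itself for $\p^2$ and $\mathbb F_2$, and is an \'etale double cover of it for $\p^1\times\p^1$.

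Since $H^1(\mo_\Sigma)=0$, on $G$ the subscheme $D+\sum p_i$ imposes independent conditions on the linear system. So $G|_T$ is the quotient by $H$ of an open subset of a projective bundle over an open subset of $X=\Sigma^{[k]}\times\Sigma^m$. As $H$ is connected, $A^*(G|_T)$ is generated over $A^*(T)$ by equivariant lifts of generators of $A^*(X)$ \cite[\S6]{Br}.

The variety $X$ is cellular, and $A^*(\Sigma^{[k]})$ is generated by the K\"unneth components of $\operatorname{ch}(\mo_{\mathcal Z})$, where $\mathcal Z$ is the universal subscheme \cite{LQW}. After ordering the points of $D$, the sheaf $\mo_{\mathcal Z}$ is filtered by the line bundles $\mo(-\sum_{j<i}\Delta_{ij})$ on the $i$-th section. By Grothendieck--Riemann--Roch, every class on $G|_T$ thus becomes a polynomial in the $\Delta_{ij}$, classes from $T$, and equivariant classes of $\Sigma$ pulled back by the $k+m$ points.

For $\p^2$ and $\mathbb F_2$, the ring $A^*(\Sigma)$ is generated by the canonical class and, for $\mathbb F_2$, the $(-2)$-curve. By adjunction the former restricts to a multiple of $K$ plus a class from $T$. The latter is disjoint from the curve. So every class on $G|_T$ is a sum of products of a tautological class and a class from $T$. Its pushforward to $G$ is tautological by the projection formula and Theorem \ref{known}(1).

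For $\p^1\times\p^1$, every class is a polynomial in the $\Delta_{ij}$ and pullbacks of classes on $\C|_T$. We may take the latter to be invariant or anti-invariant under the covering involution. An invariant class is then a polynomial in the $\Delta_{ij}$, invariant generators, and products of two anti-invariant generators. All of these are pulled back from $\C^2$ over the open stratum, so they are tautological by Theorem \ref{known}(1). Excision finishes the proof.
\end{proof}

\begin{cor}\label{tame}
Let $l(\lambda)$ be the number of nonzero parts of $\lambda$. Then $\lambda$ is tame if $g=2$ and $|\lambda|\leq13$, or if $g=3,4$ and $|\lambda|\leq l(\lambda)+11$.
\end{cor}
\begin{proof}
For $g=2$ this is Lemma \ref{hyp}. For $g=3,4$ we have $W_g=\mathscr J^g\simeq\mathscr J^{3g-2}$. The symmetric power $\C^{(3g-2)}$ is the complement of the zero section of a vector bundle over $\mathscr J^{3g-2}$. So $A^*(\C^{(3g-2)}\times\C^{11})$ is tautological by Lemma \ref{jac}.

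The module $V_\lambda$ is a quotient of $\bigwedge^{l(\lambda)}H^1(C)\otimes H^1(C)^{\otimes(|\lambda|-l(\lambda))}$. Hence there is a tautological morphism $h(\C^{(3g-2)}\times\C^{11})\to\V_\lambda$ which is surjective on the fiber. By Lemma \ref{split} it is surjective on Chow groups.
\end{proof}

\section{Holomorphic forms}\label{forms}

\subsection{The forms}
Let $\mathbb V_\lambda$ be the variation of Hodge structure on $\M_g$ with fiber $V_\lambda$. From now on,
\begin{equation}\label{bad}
\lambda=(7,7),\quad(5,5,5),\quad(5,5,3,3)\qquad\text{for }g=2,3,4\text{ respectively},
\end{equation}
so that $|\lambda|=g+12$. The forms below are known in genus two \cite{FP} and three \cite{CFG}. We give a uniform construction.

\begin{lemma}\label{form}
The lowest weight part of $H^{3g-3}(\M_g,\mathbb V_\lambda)$ has a nonzero class of type $(|\lambda|+3g-3,0)$.
\end{lemma}
\begin{proof}
On $\overline\M_g$, let $\mathbb E$ be the Hodge bundle, $\Lambda=\det\mathbb E$, and let $\delta$ be the boundary. The canonical bundle is $\Omega=\Lambda^{13}(-2\delta)$, and $\det\pi_*\omega^2=\Lambda^{13}(-\delta)$ \cite{HM}. Consider the generically surjective map $\Sym^2\mathbb E\to\pi_*\omega^2$.

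For $g=2,3$ the ranks agree, and the determinant is a nonzero section of $\Lambda^{12-g}(-\delta)$. Its square is a section of $\Lambda^{11-2g}\otimes\Omega$. For $g=4$ the ranks are $10$ and $9$, and the maximal minors form a section of $\Sym^2\mathbb E\otimes\Lambda^8(-\delta)$. This is the quadric containing the canonical curve, which generically has rank four. Its $2\times2$ minors form a nonzero section of $\mathbb S_{2,2}\mathbb E\otimes\Lambda^3\otimes\Omega$, where $\mathbb S$ denotes a Schur functor. In each case we have a nonzero section of $\mathbb S_\lambda\mathbb E\otimes\Omega$.

Put $n=|\lambda|$ and embed $\mathbb S_\lambda\mathbb E$ in $\mathbb E^{\otimes n}$. The canonical class of $\overline\M_{g,n}$ is the sum of $\Omega$, the $n$ pullbacks of $\omega$, and the effective divisor $\sum(|I|-2)\delta_{0,I}$. So we get a holomorphic form of top degree on $\overline\M_{g,n}$. It defines a nonzero pure class on $\C^n$. This class lies in the $\mathbb V_\lambda$-isotypic part, because $\mathbb S_\lambda\mathbb E$ is the last step of the Hodge filtration of $\mathbb V_\lambda$.
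\end{proof}

\subsection{Uncountable Chow groups}
The following is a version of the standard argument of Bloch--Srinivas and Jannsen \cite{Ja}.

\begin{lemma}\label{countable}
Let $Y$ be a smooth separated Deligne--Mumford stack with quasi-projective coarse space. If $A^*(Y)$ has countable dimension, then the pure cohomology of $Y$ is spanned by algebraic classes.
\end{lemma}
\begin{proof}
Replace $Y$ by its coarse space. Let $Y'$ be a smooth projective compactification of a resolution of $Y$. The graph of the resolution is a cycle on $Y\times Y'$ which maps $H^*(Y')$ onto $\mathsf H(Y)$. Choose a countable algebraically closed field $k\subset\mathbb C$ over which these data and a basis of $A_*(Y)$ are defined.

Any finitely generated extension $k'/k$ embeds in $\mathbb C$ over $k$, and $A_*(Y_{k'})\to A_*(Y_{\mathbb C})$ is injective. So $A_*(Y_k)\to A_*(Y_{k'})$ is surjective. By noetherian induction on $Y'_k$, every cycle on $Y_k\times Y'_k$ is equivalent to a sum of product cycles. Applying this to the graph proves the lemma.
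\end{proof}

\begin{theorem}\label{infinite}
Let $\lambda$ be as in \eqref{bad}, with $\lambda_1\leq r$. If $v_\lambda\neq0$ in $H^*(\U_C)$, then $A^*(\U)$ has uncountable dimension. If in addition $\lambda$ survives every type with $e=0$, then so does $A^*(U^s)$.
\end{theorem}
\begin{proof}
Put $q=q(\lambda)$ and $p=q+|\lambda|+3g-3$. For large $N$, the module $V_\lambda$ occurs in $H^{\|\lambda\|^2}(P_C)$ by \eqref{approx}. By Lemma \ref{motiveP}, $\mathbb V_\lambda(-q)$ is then a summand of the corresponding variation over $\M_g$. The Leray spectral sequence of $P\to\M_g$ degenerates. So by Lemma \ref{form}, the pure cohomology of $P$ has a nonzero class of type $(p,q)$, and $p\neq q$. By Lemma \ref{countable}, the quotient $A^*(P)$ of $A^*(\U)$ has uncountable dimension.

The ring $A^*(P^s)$ is a quotient of $A^*(U^s)[\kappa]$. For the second claim it is therefore enough to show that the type $(p,q)$ still occurs in the pure cohomology of $P^s$. For each type with $e=0$, let $Q$ parametrize a pair in $P$ together with a subbundle of rank $r_1$ and degree $d_1$. It is smooth and projective over $\M_g$, of dimension $\dim P-c$, and the images of the $Q$ cover $P\setminus P^s$. Suppose that $(p,q)$ does not occur for $P^s$. By excision, $(p-c,q-c)$ occurs in the pure cohomology of some $Q$.

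It then occurs in the $i$-th cohomology of $\M_g$ with coefficients in the variation $H^j(Q_C)$, for some $i,j$ with $i+j=p+q-2c$. The Hodge filtration on this group is computed by the logarithmic de Rham complex. Hence there is an $l\leq\min(i,3g-3)$ such that $H^j(Q_C)$ has a nonzero class of type
\[(p',q')=(p-c-l,\ q-c-i+l).\]
In particular $q'\leq q-c$, and $p'-q'=|\lambda|+(3g-3-l)+(i-l)\geq|\lambda|$.

Now $Q_C$ is projective and open in a vector bundle over $\mathscr S$. So $H^*(Q_C)$ is a quotient of $H_1\otimes H_2$. By \eqref{degree} we obtain weights $\mu$ of $H_1$ and $\nu$ of $H_2$ with
\[|\mu|+|\nu|=p'-q'\geq|\lambda|,\qquad q(\mu)+q(\nu)\leq q'\leq q(\lambda)-c.\]
This contradicts \eqref{survive}.
\end{proof}

\section{Final steps}\label{final}

\begin{lemma}\label{numerics}
Let $2\leq g\leq4$ and $r(g-1)+\bar d\geq g+12$, and let $\lambda$ be as in \eqref{bad}. Then $\lambda_1\leq r$, and $\lambda$ survives every type with $e>0$. Unless $(r,\bar d,g)$ is $(10,5,2)$ or $(6,3,3)$, it also survives every type with $e=0$.
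\end{lemma}
\begin{proof}
Since $\bar d\leq r/2$, we have $r\geq10,6,5$ for $g=2,3,4$. So $\lambda_1\leq r$. Put $s=\min(r_1,r_2)$. Then
\[c=s(r-s)(g-1)+e,\qquad e\equiv\pm s\bar d\pmod r.\]
The $2g$ entries of $\mu$ and $\nu$ have sum at least $g+12$, and $g$ of them are at most $s$. By convexity, $q(\mu)+q(\nu)$ is smallest when the sum is $g+12$ and the entries are as equal as these conditions allow. Since $q(\lambda)=42,30,26$, the left side of \eqref{survive} has the following upper bounds.
\[
\begin{array}{c|ccc}
&s=1&s=2&s\geq3\\\hline
g=2&12&20&24\\
g=3&12&18&18\\
g=4&14&18&18
\end{array}
\]

\emph{The case $s=1$.} Here $e\geq\bar d$, so $c\geq13$. This settles $g=2,3$. For $g=4$ and $r\geq6$ we have $c\geq15$. For $g=4$ and $r=5$ we have $e>0$, so $\mu+\nu=\lambda$. The left side of \eqref{survive} is then $\mu\cdot\nu\leq|\lambda|-g=12$.

\emph{The case $s\geq2$ and $g=3,4$.} Here $c\geq2(r-2)(g-1)+e$. For $g=4$ this is at least $19$, because $e>0$ when $r=5$. For $g=3$ and $r\geq7$ it is at least $20$. For $(r,\bar d,g)=(6,3,3)$, the number $e$ is a multiple of $3$, so $c\geq19$ if $e>0$.

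\emph{The case $s\geq2$ and $g=2$.} If $r\geq13$, then $c$ exceeds the bound in the table. For $(r,\bar d)=(10,5)$, the number $e$ is a multiple of $5$, and $c$ exceeds the bound if $e>0$. The remaining pairs $(r,\bar d)$ are $(10,4)$, $(11,3)$, $(11,4)$, $(11,5)$ and $(12,2),\dots,(12,6)$. By the congruence for $e$, the number $c$ exceeds the bound except when
\[(r,\bar d,s,e,c)=(10,4,2,2,18),\quad(11,5,2,1,19),\quad(12,6,2,0,20),\quad(10,4,3,2,23).\]

In these four cases the piece of rank $s$ has degree prime to $s$. It is also semistable. This holds by definition if it is $E_1$ or if $e=0$. Otherwise it is $E_2$, and its slope is less than $d_1/r_1$ by $e/(s(r-s))$. This is smaller than $1/(s(s-1))$, while a destabilizing subbundle would have slope exceeding that of $E_2$ by at least $1/(s(s-1))$.

By Corollary \ref{stack}(1), the weight of this piece therefore has sum at most $s+1$. For $s=2$ the minimum of $q(\mu)+q(\nu)$ is now attained at the entries $(2,1,6,5)$, and the bound improves to $16$. For $s=3$ it is attained at $(2,2,5,5)$, and the bound improves to $20$. Both are less than $c$.
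\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Assume (3), and let $V_\mu$ occur in $IH^*(U_C)$. By Theorem \ref{IH}(1) we have $\mu_1\leq r$ and, outside the two exceptional cases, $|\mu|\leq g+11$. In the exceptional cases Theorem \ref{IH}(2) gives $|\mu|\leq40/3$ and $|\mu|\leq72/5$ respectively, so again $|\mu|\leq g+11$.

We claim that $\mu$ is tame. For $g=2$ this is Corollary \ref{tame}. For $g=3,4$, that corollary applies unless $|\mu|\geq l(\mu)+12$, in which case $l(\mu)\leq g-1$. We have $|\mu|\leq r\,l(\mu)$, with $r\leq7$ for $g=3$ and $r\leq5$ for $g=4$. This leaves only $r=7$, $\mu=(7,7,0)$ and $r=5$, $\mu=(5,5,5,0)$. In both cases $\bar d=0$, and Theorem \ref{IH}(3) excludes them. So (1) and (2) follow from Theorem \ref{space}.

If (3) fails, then Lemma \ref{numerics}, Lemma \ref{nonzero} and Theorem \ref{infinite} show that $A^*(U^s)$ has uncountable dimension. It is a quotient of $A_*(U)$, so (1) and (2) both fail.
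\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $r(g-1)+\chi\leq g+11$, and let $V_\mu$ occur in $H^*(\U_C)$. Then $\mu_1\leq r$, and $|\mu|\leq g+11$ by Corollary \ref{stack}(1). Now $r\leq6$ for $g=3$ and $r\leq4$ for $g=4$, so $\mu$ is tame by the argument above. Corollary \ref{stack}(2) shows that $A^*(\U)$ is tautological.

Suppose that $r(g-1)+\chi\geq g+12$, and let $\lambda$ be as in \eqref{bad}. If $\bar d>0$, then $v_\lambda\neq0$ in $H^*(\U_C)$ by Lemmas \ref{numerics} and \ref{nonzero}. If $\bar d=0$, then $r\geq\lambda_1$ because $(4,0,4)$ is excluded, and $v_\lambda\neq0$ by the last assertion of Theorem \ref{IH}. In both cases Theorem \ref{infinite} applies.
\end{proof}

\end{document}
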